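# Sharp weights and boundary regularity for parabolic equations with gradient noise in non-smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for second-order stochastic parabolic equations with gradient noise and random, time-measurable coefficients. For every $p\ge2$ we determine the exact range of weights in Krylov's weighted $L_p$-theory on bounded convex and $C^1$ domains. Solvability in this range also holds in unbounded convex domains and under a vanishing exterior Reifenberg condition. The lower endpoint is given by the $p$-th moment exponent of the probability that a Brownian motion stays above an independent Brownian wall. For integer $p$ it is determined by the first Dirichlet eigenvalue of a regular spherical simplex. The same exponents give the optimal almost sure Hölder exponent of solutions at the boundary. Finally, in every domain with fat exterior we obtain a range of weights whose length has the optimal order $\log p$, and we deduce Hölder continuity up to the boundary.

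## 1. Introduction

Derivatives of solutions to stochastic parabolic equations blow up at the boundary even when the domain and the data are smooth. Their $L_p$-theory is therefore set in spaces weighted by powers of the distance to the boundary. Its basic question is which powers are admissible.

We consider this question for
$$du=\big(a^{ij}(t)D_{ij}u+f\big)\,dt+\big(\sigma^{ik}(t)D_iu+g^k\big)\,dw^k_t\quad\text{in }(0,T]\times\mathcal O,\tag{1.1}$$
with zero initial and boundary values, where $\mathcal O\subsetneq\mathbb R^d$ is a domain. The $w^k$ are independent Wiener processes on a filtered space $(\Omega,\mathcal F_t,\mathbb P)$ satisfying the usual conditions. The coefficients are predictable processes on $[0,\infty)$, $a$ is symmetric, and for some $\nu\in(0,1]$ and $\alpha\in[0,1)$,
$$\nu|y|^2\le a^{ij}y_iy_j\le\nu^{-1}|y|^2,\qquad \sum_k(\sigma^{ik}y_i)^2\le2\alpha\,a^{ij}y_iy_j\qquad(y\in\mathbb R^d).\tag{1.2}$$
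The *model equation* is (1.1) with $a^{ij}=\frac12\delta^{ij}$ and $\sigma^{ik}=\sqrt\alpha\,\delta^{ik}$.

Let $\rho(x)=d(x,\mathcal O^c)$ and $p\ge2$. Put
$$\|v\|^p_{H^n_{p,\theta}}=\sum_{k\le n}\int_{\mathcal O}|\rho^kD^kv|^p\rho^{\theta-d}\,dx .$$
Let $\mathbb H^n_{p,\theta}$ consist of the predictable elements of $L_p(\Omega\times(0,T);H^n_{p,\theta})$, and let $\mathbb L_{p,\theta}=\mathbb H^0_{p,\theta}$. The data space is
$$\mathbb F^n_{p,\theta}=\mathbb H^n_{p,\theta+2p}\times\mathbb H^{n+1}_{p,\theta+p}(\ell_2).$$
The solution space $\mathfrak H^{n+2}_{p,\theta}$ consists of all $u\in\mathbb H^{n+2}_{p,\theta}$ such that $du=\mathbb Du\,dt+\mathbb S^ku\,dw^k$ and $u(0)=0$ in the sense of distributions, for some $(\mathbb Du,\mathbb Su)\in\mathbb F^n_{p,\theta}$. It is a Banach space under the sum of the three norms.

We say that **Sol**$(p,\theta)$ holds if, for all $T<\infty$, $n\in\mathbb N_0$ and $(f,g)\in\mathbb F^n_{p,\theta}$, equation (1.1) has a unique solution in $\mathfrak H^{n+2}_{p,\theta}$, and
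$$\|u\|_{\mathfrak H^{n+2}_{p,\theta}}\le N\|(f,g)\|_{\mathbb F^n_{p,\theta}}$$
with $N$ independent of $T$. Our $\theta$ is normalized as in [22]. The parameter of [10, 18] is $\theta+p$.

### 1.1. Historical remarks

The weighted theory of (1.1) began with Krylov [12]. In a half-space, Krylov and Lototsky [18] proved solvability for
$$d-1-\frac{p}{1+(p-1)\alpha}<\theta<d-1 ,\tag{1.3}$$
and Kim [9] developed the theory in $C^1$ domains. If $\alpha=0$, then (1.3) is the optimal interval for the heat equation, of length $p$. If $\alpha>0$, its length stays below $1/\alpha$.

Kim [10] treated bounded domains admitting the Hardy inequality
$$\int_{\mathcal O}|v|^2\rho^{-2}dx\le C_0\int_{\mathcal O}|Dv|^2dx\qquad(v\in C_c^\infty(\mathcal O)),\tag{1.4}$$
for $\theta$ in a small neighborhood of $d-2$. Larger ranges in non-smooth domains have been obtained in the absence of gradient noise; see [11] for cones and polygons. For deterministic equations, Seo [22] combined (1.4) with superharmonic weights. This gave the interval $d-1-p<\theta<d-1$ in convex and exterior Reifenberg domains, and Hölder continuity up to the boundary in domains with fat exterior. That paper is our starting point.

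Gradient noise changes the boundary behavior. Krylov [14, 15] showed that solutions on a half-line are Hölder continuous at the boundary, but that the exponent can be exponentially small in $1/(1-\alpha)$. Gerencsér [6] proved the existence of a positive exponent in $C^1$ domains. His coefficients may depend on $x$, which we do not allow. These works rest on a square root law for Brownian paths, and they do not identify the optimal exponent.

### 1.2. Main results

Let $W$ and $B$ be independent one-dimensional Brownian motions, and put $Z=\sqrt\alpha\,W+\sqrt{1-\alpha}\,B$. Define
$$m_p(t)=\mathbb E\Big[\mathbb P\big(1+Z_s>0\text{ for all }s\le t\,\big|\,W\big)^p\Big],\qquad\kappa(p,\alpha)=-2\lim_{t\to\infty}\frac{\log m_p(t)}{\log t},$$
and
$$\lambda_*(\alpha)=\sup_{p\ge2}\frac{\kappa(p,\alpha)-2}{p}.$$

**Proposition 1.1.** *The limit exists for every $p>0$, and the following hold.*

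1. *$\kappa$ is nondecreasing in $p$ and $\kappa/p$ is nonincreasing in $p$. Also $\kappa(1,\alpha)=1$ and $\kappa(p,0)=p$.*
2. *Let $p\ge2$ be an integer. Let $\Lambda$ be the first Dirichlet eigenvalue of the regular simplex in $\mathbb S^{p-1}$ with dihedral angle $\arccos(-\alpha)$; for $p=2$ this is an arc of that length. Then*
$$\kappa(p,\alpha)=-\tfrac{p-2}2+\sqrt{\big(\tfrac{p-2}2\big)^2+\Lambda}.$$
3. *If $\alpha>0$, then $\kappa(p,\alpha)\sim\frac{1-\alpha}{2\alpha}\log p$ as $p\to\infty$.*
4. *$0<\lambda_*(\alpha)\le1$, and $(1-\alpha)\log\lambda_*(\alpha)\to-\frac12$ as $\alpha\to1$.*

For $\alpha=\frac12$ and integer $p$, $\kappa/2$ is the Brownian pursuit exponent of Bramson and Griffeath [2]. In that case (3) was conjectured by Kesten [8] and proved by Li and Shao [19]. The almost sure decay of the conditional probability in $m_p$ was studied by Mallein and Miłoś [20].

**1) Convex and exterior Reifenberg domains.** Following [22, Definition 1.4], we say that $\mathcal O$ satisfies $\langle\mathrm{TVER}\rangle^*$ if for each $\delta\in(0,1)$ there are $0<R_{0,\delta}\le R_{\infty,\delta}<\infty$ with the following property. Whenever $z\in\partial\mathcal O$ and $R\notin(R_{0,\delta},R_{\infty,\delta})$, some unit vector $e$ satisfies
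$$\mathcal O\cap B_R(z)\subset\{y:(y-z)\cdot e<\delta R\}.$$
Examples are all convex domains, bounded $C^1$ domains and bounded vanishing Reifenberg domains.

**Theorem 1.2.** *Let $p\ge2$.*

1. *If $\mathcal O$ satisfies $\langle\mathrm{TVER}\rangle^*$, then* **Sol**$(p,\theta)$ *holds for all coefficients satisfying (1.2), provided that*
$$d-1-\kappa(p,\alpha)<\theta<d-1.\tag{1.5}$$
*For convex domains the constant does not depend on $\mathcal O$.*
2. *Let $\mathcal O$ be any bounded convex or $C^1$ domain. If (1.5) fails, then for every $T>0$ either existence or uniqueness in $\mathfrak H^2_{p,\theta}$ fails for the model equation.*

**2) The optimal Hölder exponent.**

**Theorem 1.3.** *Let $\mathcal O$ be bounded and admit (1.4). Let $f$ be bounded, let $g=0$, and let $u\in\mathfrak H^2_{2,d-2}$ solve (1.1).*

1. *If $\mathcal O$ is convex or $C^1$ and $0<\lambda<\lambda_*(\alpha)$, then almost surely $u$ vanishes on $\partial\mathcal O$ and $\sup_{t\le T}\|u(t)\|_{C^\lambda(\overline{\mathcal O})}<\infty$.*
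2. *For the model equation with $f=1$ and any $\lambda>\lambda_*(\alpha)$, almost surely $\sup_{t,x}u(t,x)\rho(x)^{-\lambda}=\infty$.*

In particular, the critical exponent does not depend on the dimension.

**3) Domains with fat exterior.** A domain in $\mathbb R^d$, $d\ge2$, has fat exterior if for some $\varsigma\in(d-2,d]$ and $c_0>0$ the Hausdorff content satisfies
$$\mathcal H^\varsigma_\infty\big(\mathcal O^c\cap\overline B_R(z)\big)\ge c_0R^\varsigma\qquad(z\in\partial\mathcal O,\ R>0).\tag{1.6}$$
This is equivalent to the capacity density condition and implies (1.4); see [22, Lemma 5.2, Proposition 5.7]. Bounded Lipschitz domains and simply connected planar domains have fat exterior.

**Theorem 1.4.** *Assume (1.6).*

1. *There is $c=c(d,\nu,\alpha,\varsigma,c_0)>0$ such that* **Sol**$(p,\theta)$ *holds whenever $d-c\log p<\theta\le d-2$.*
2. *If $\mathcal O$, $f$, $|g|_{\ell_2}$ and $\rho|Dg|_{\ell_2}$ are bounded, then the solution $u\in\mathfrak H^2_{2,d-2}$ is almost surely Hölder continuous on $[0,T]\times\overline{\mathcal O}$ and vanishes on $\partial\mathcal O$.*
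3. *If $\mathcal O$ is bounded and $\theta<-\kappa(p,\alpha)$, then* **Sol**$(p,\theta)$ *fails for the model equation. Hence the order $\log p$ is optimal in every such domain when $\alpha>0$.*

Superharmonic weights handle $\theta\ge d-2$. Below this value we replace them by moments of the probability that a backward characteristic survives, conditionally on the noise. Theorem 4.1 converts such moment bounds into solvability in any domain admitting (1.4). Lemma 3.4 shows that, in a half-space, the model coefficients are the worst among all random coefficients satisfying (1.2).

### 1.3. Notations

- $N$ denotes a positive nonrandom constant that may change from line to line.
- $\iint$ denotes integration over $(0,T)\times\mathcal O$. Sets such as $\{\rho\le r\}$ are taken inside $\mathcal O$.
- $\bar a=a-\frac12\sigma\sigma^*$, so that $\bar a\ge(1-\alpha)\nu I$.
- $\kappa$ and $\kappa(p)$ stand for $\kappa(p,\alpha)$. By Proposition 1.1(1), $1\le\kappa\le p$ for $p\ge1$.

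## 2. Preliminary

### 2.1. Weighted function spaces

Let $\tilde\rho\simeq\rho$ be a regularized distance, so that $|D^k\tilde\rho|\le N\rho^{1-k}$. Fix $\chi_n\in C_c^\infty(\mathcal O)$ with $|D^k\chi_n|\le N\rho^{-k}$ and $\chi_n=1$ on any given compact set for large $n$. By dominated convergence, $\chi_nu\to u$ in $\mathfrak H^2_{p,\theta}$.

Equation (1.1) reads $\mathcal Au=(f,g)$, where
$$\mathcal Au=(\mathbb Du-a^{ij}D_{ij}u,\ \mathbb Su-\sigma^{i\cdot}D_iu),\qquad\mathcal A:\mathfrak H^2_{p,\theta}\to\mathbb F^0_{p,\theta}.$$

**Lemma 2.1.** *If $u\in\mathfrak H^2_{p,\theta}$ and $\mathcal Au\in\mathbb F^n_{p,\theta}$, then $u\in\mathfrak H^{n+2}_{p,\theta}$ and*
$$\|u\|_{\mathfrak H^{n+2}_{p,\theta}}\le N(d,p,\theta,n,\nu,\alpha)\big(\|u\|_{\mathbb L_{p,\theta}}+\|\mathcal Au\|_{\mathbb F^n_{p,\theta}}\big).$$

This is Krylov's localization argument; see [18], and [3, Theorem 3.8] for arbitrary domains. It applies the whole-space estimate of [13] to the rescaled pieces of $u$ on the layers $\rho\simeq2^j$. That estimate for second derivatives is independent of $T$, and hence so is $N$.

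By Lemma 2.1, an a priori estimate reduces to
$$\|u\|_{\mathbb L_{p,\theta}}\le N\|\mathcal Au\|_{\mathbb F^0_{p,\theta}}\qquad(u\in\mathfrak H^2_{p,\theta}),\tag{2.1}$$
with $N$ independent of $T$.

**Lemma 2.2.**

1. *For fixed $T$, the set of $\theta$ for which $\mathcal A$ is invertible is open.*
2. *If (2.1) holds for every $\theta$ in an interval, and* **Sol**$(p,\theta)$ *holds at one point of it, then* **Sol**$(p,\theta)$ *holds throughout the interval.*

*Proof.* Write $\theta=d-2-sp$. The operator $\mathcal A$ on $\mathfrak H^2_{p,\theta}$ is conjugate to $\tilde\rho^{-s}\mathcal A\tilde\rho^{s}:\mathfrak H^2_{p,d-2}\to\mathbb F^0_{p,d-2}$. The latter is a polynomial in $s$ whose coefficients are bounded operators. This gives (1). In a continuous family of operators that are bounded below, surjectivity is both an open and a closed condition. Together with Lemma 2.1 this gives (2). ∎

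### 2.2. The moment exponent

For $0<r<R$ put
$$Y(r,R)=\mathbb P\big(r+Z>0\text{ on }[0,R^2-r^2],\ r+Z_{R^2-r^2}>R\,\big|\,W\big).$$
Its law depends only on $R/r$.

**Lemma 2.3.** *The limit defining $\kappa$ exists. Moreover, $m_p(t)\le Nt^{-\kappa/2}$ for $t>0$, and $\mathbb EY(1,K)^p=K^{-\kappa+o(1)}$ as $K\to\infty$.*

*Proof.* Increasing functionals of a Brownian path are positively correlated. This follows from the association of Gaussian vectors with nonnegative covariances [21] by discretizing time. We apply it first to $B$ and then to $W$. Since $K-1\le\sqrt{K^2-1}$, we obtain for $y(K)=\mathbb EY(1,K)^p$
$$N^{-1}m_p(K^2-1)\le y(K)\le m_p(K^2-1).\tag{2.2}$$

Raising the starting point increases the probability in $Y$. Hence $Y(1,KK')$ dominates the product of independent copies of $Y(1,K)$ and $Y(K,KK')$, and $y(KK')\ge y(K)y(K')$. By Fekete's lemma, $\log y(K)/\log K$ converges to its supremum. All assertions now follow from (2.2). ∎

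The rest of Proposition 1.1 is proved in Appendix A.

## 3. Key estimates

### 3.1. Superharmonic weights

**Proposition 3.1.** *Let $\mathcal O$ admit (1.4). Then* **Sol**$(p,d-2)$ *holds, and for data admissible for two values of $p$ the two solutions coincide.*

*Suppose also that for some $\gamma>0$ there is $\psi\simeq\rho^\gamma$ with $b^{ij}D_{ij}\psi\le0$ for all constant matrices $\nu I\le b\le\nu^{-1}I$. Then* **Sol**$(p,\theta)$ *holds for $d-2\le\theta<d-2+\gamma$.*

The proof combines the energy argument of [10] with the weights of [22].

*Proof.* Let $\theta=d-2+c\gamma$ with $0\le c<1$, and put $\phi=\psi^c$. In the first assertion take $\phi=1$. By concavity, $\phi$ satisfies the same differential inequalities as $\psi$. By [22, Lemma 3.3(3)], for compactly supported $v$,
$$\int|v|^p\rho^{-2}\phi\,dx\le N\int|v|^{p-2}|Dv|^2\phi\,dx .$$

Let $u\in\mathfrak H^2_{p,\theta}$ and $\mathcal Au=(f,g)$. Assume first that $u$ vanishes outside a compact subset of $\mathcal O$, and apply Itô's formula [16] to $\int|u|^p\phi\,dx$. We have $\int\phi\,a^{ij}D_{ij}|u|^pdx\le0$ and
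$$p|u|^{p-2}u\,a^{ij}D_{ij}u=a^{ij}D_{ij}|u|^p-p(p-1)|u|^{p-2}a^{ij}D_iuD_ju,$$
$$\tfrac12|\sigma^{i\cdot}D_iu+g|^2\le\tfrac{1+\alpha}2a^{ij}D_iuD_ju+N|g|^2 .$$
Therefore
$$N^{-1}\mathbb E\iint|u|^p\rho^{-2}\phi\le\mathbb E\iint\big(|u|^{p-2}uf+N|u|^{p-2}|g|^2\big)\phi .\tag{3.1}$$
Using $\chi_nu$, we extend (3.1) to all $u\in\mathfrak H^2_{p,\theta}$. Young's inequality gives (2.1).

By Lemma 2.2 it remains to prove existence for $\theta=d-2$. The coefficients $(\tau a+(1-\tau)I,\tau\sigma)$ satisfy (1.2) for $\tau\in[0,1]$. By the method of continuity we may thus assume $a=I$ and $\sigma=0$. By density we may take $f$ and $g$ to be simple processes with values in $C_c^\infty(\mathcal O)$, with finitely many nonzero $g^k$.

Put $v=\int_0^tg^kdw^k$. For each $\omega$, solve $z_t=\Delta z+\Delta v+f$ with $z(0)=0$. Under (1.4), this deterministic problem is uniquely solvable for $\theta=d-2$, with the corresponding estimate [22, Theorem 4.8]. Uniqueness makes $z$ adapted, and $u=v+z$ is the solution.

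Deterministic solutions do not depend on $p$ [22, Theorem 4.13]. So the same argument works in the intersection of the spaces for two values of $p$. ∎

The next lemma allows us to assume $g=0$.

**Lemma 3.2.** *Let $\mathcal O$ admit (1.4), $\theta\in\mathbb R$ and $g\in\mathbb H^1_{p,\theta+p}(\ell_2)$. There is $v\in\mathfrak H^2_{p,\theta}$ with $\mathbb Sv-\sigma^{i\cdot}D_iv=g$ and $\|v\|\le N\|g\|$, where $N$ is independent of $T$.*

*Proof.* Write $\theta=d-2-sp$ and $\mu=s\tilde\rho^{-1}\sigma^{i\cdot}D_i\tilde\rho$. On $\mathfrak H^2_{p,d-2}$ consider
$$\mathcal B_\tau z=\mathcal Az+\tau(\Lambda\tilde\rho^{-2}z,\,-\mu z),\qquad 0\le\tau\le1 .$$
Apply (3.1) with $\phi=1$. Since $|\mu|\le N\rho^{-1}$, the two new terms contribute at most $\tau(N-\Lambda)\mathbb E\iint|z|^p\tilde\rho^{-2}$. For large $\Lambda$ we get $\|z\|_{\mathbb L_{p,d-2}}\le N\|\mathcal B_\tau z\|$.

Lemma 2.1 and the interpolation inequality for first derivatives show that $\mathcal B_\tau$ is bounded below, uniformly in $\tau$ and $T$. As $\mathcal B_0$ is invertible, so is $\mathcal B_1$. Take $v=\tilde\rho^{s}\mathcal B_1^{-1}(0,\tilde\rho^{-s}g)$. ∎

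### 3.2. Backward characteristics

Let $B$ now be a $d$-dimensional Brownian motion on an auxiliary space with probability $\mathbb P'$. Put
$$\xi_t=\int_0^t\sigma\,dw,\qquad\zeta_t=\int_0^t\sqrt{2\bar a}\,dB,\qquad X^{t,x}_s=x+(\xi_t-\xi_s)+(\zeta_t-\zeta_s).$$
For fixed $\omega$, the process $\zeta$ is Gaussian with independent increments. For $s<t$ and open $D$ define
$$T_{s,t}\phi(x)=\mathbb E'\phi(X_s^{t,x}),\qquad S^D_{s,t}\phi(x)=\mathbb E'\big[\phi(X^{t,x}_s);\ X_r^{t,x}\in D\text{ for all }r\in[s,t]\big].$$
These operators are $\mathcal F_t$-measurable, and $S^D_{s,t}=S^D_{r,t}S^D_{s,r}$ for $s<r<t$. We write $S=S^{\mathcal O}$.

Representations of this kind in smooth domains appear in [5, 7]. We need the following form in an arbitrary domain.

**Lemma 3.3.** *Let $\theta\le d-2$, $u\in\mathfrak H^2_{p,\theta}+\mathfrak H^2_{p,d-2}$ and $\mathcal Au=(f,0)$.*

1. *For $\Lambda\ge0$ and almost all $(\omega,t,x)$,*
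$$u^\pm(t)\le\int_0^te^{-\Lambda(t-s)}S_{s,t}\big(f^\pm+\Lambda u^\pm\big)(s)\,ds .$$
2. *Almost surely, $\tilde u(t,y)=u(t,y-\xi_t)$ is a distributional solution of $\tilde u_t=\bar a^{ij}D_{ij}\tilde u+f(t,y-\xi_t)$ in $\{(t,y):y-\xi_t\in\mathcal O\}$, with zero initial values.*

*Proof.* Assertion (2) follows by applying the Itô–Wentzell formula for distributions [17] to $\chi_nu$. The additional terms vanish where $\chi_n$ is locally equal to $1$.

For (1) it suffices to treat $u^+$. Let $F$ be smooth and convex, with $0\le F'\le1$, $F''$ bounded, and $F=0$ on $(-\infty,\varepsilon]$ for some $\varepsilon>0$. Put
$$U=F(u),\qquad h=F'(u)f-F''(u)\,\bar a^{ij}D_iuD_ju\le f^+,$$
both extended by zero outside $\mathcal O$. We have
$$U+U^2\le N|u|^p,\qquad |h|\le N\big(|u|^{p-1}|f|+|u|^{p-2}|Du|^2\big).$$
Since $\theta\le d-2$, the functions $h$ and $\rho^{-2}(U+U^2)$ are integrable against $(1+|x|)^{-k}dx\,dt\,d\mathbb P$ for some $k$.

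By Itô's formula,
$$dU=(a^{ij}D_{ij}U+h)\,dt+\sigma^{ik}D_iU\,dw^k\quad\text{in }\mathcal O .$$
Test with $\varphi\chi_n$, where $\varphi\in C_c^\infty(\mathbb R^d)$. By the integrability just noted, all terms containing derivatives of $\chi_n$ tend to zero. So the equation holds in $\mathbb R^d$. The Itô–Wentzell formula and Duhamel's formula then give $U(t)=\int_0^tT_{s,t}h(s)\,ds$.

For bounded $V\ge0$ let
$$T^V_{s,t}\phi(x)=\mathbb E'\Big[\phi(X_s^{t,x})\exp\Big(-\int_s^tV(X^{t,x}_r)\,dr\Big)\Big].$$
The Markov property gives $T_{s,t}=T^V_{s,t}+\int_s^tT^V_{r,t}VT_{s,r}\,dr$. Hence $U(t)=\int_0^tT^V_{s,t}(h+VU)(s)\,ds$.

Choose $V=\Lambda+(M\wedge\rho^{-2})1_{[0,\delta)}(\rho)$ on all of $\mathbb R^d$. Then
$$U(t)\le\int_0^tT^V_{s,t}(h^++\Lambda U)(s)\,ds+\int_0^tT_{s,t}\big(U\rho^{-2}1_{\rho<\delta}\big)(s)\,ds .$$
If $X_{r_0}\notin\mathcal O$, Lévy's modulus of continuity shows that $\rho(X_r)^2$ is at most a random multiple of $|r-r_0|\log(1/|r-r_0|)$ near $r_0$. Therefore $\int_s^t\rho(X_r)^{-2}dr=\infty$ on every path that meets $\mathcal O^c$ during $[s,t]$.

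Letting $M\to\infty$, we bound the first term by $\int_0^te^{-\Lambda(t-s)}S_{s,t}(f^++\Lambda u^+)\,ds$. The second term tends to zero as $\delta\to0$. Finally let $F(z)\to z^+$. ∎

### 3.3. Comparison with the model equation

For $s\ge0$, $R>0$ and a process $G_t$ put
$$[\![G]\!]_{s,R}=\mathbb E\Big[R^{-2}\int_{s+R^2}^{s+2R^2}|G_t|^p\,dt\,\Big|\,\mathcal F_s\Big]^{1/p},\qquad\Theta_{s,R}=R^{-1}\operatorname*{osc}_{[s,s+2R^2]}(\xi+\zeta).$$
The average in $t$ is there because of the random time change in Lemma 3.4.

All moments of $\Theta_{s,R}$, conditionally on $\mathcal F_s$, are bounded by constants. Hölder's inequality, used twice, gives for any events $\Gamma_t$, $m\ge0$ and $q>1$
$$\big[\!\big[\,\mathbb E'[(2+\Theta_{s,R})^m;\Gamma_t]\,\big]\!\big]_{s,R}\le N\,\big[\!\big[\,\mathbb P'(\Gamma_t)\,\big]\!\big]_{s,R}^{1-1/q}.\tag{3.2}$$

**Lemma 3.4.** *For a unit vector $e$ and $h>0$ let*
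$$v_t(h)=\mathbb P'\big(e\cdot X^{t,0}_r\le h\text{ for all }r\in[s,t]\big).$$
*Then $[\![v(h)]\!]^p_{s,R}\le N(p,\alpha,\nu)\,(h/R)^{\kappa}$.*

*Proof.* Let $A_t=\int_s^t2a^{ij}e_ie_j\,dr$. By (1.2), $d\langle e\cdot\xi\rangle_t=\alpha_t\,dA_t$ with $\alpha_t\le\alpha$. For fixed $\omega$, the process $e\cdot(\zeta_t-\zeta_s)$ has the same law as
$$\int_s^t\sqrt{(\alpha-\alpha_r)A'_r}\,dB^1_r+\sqrt{1-\alpha}\,B^2(A_t),$$
where $B^1,B^2$ are independent auxiliary Brownian motions. On the product space,
$$e\cdot(\xi_t-\xi_s)+\int_s^t\sqrt{(\alpha-\alpha_r)A'_r}\,dB^1_r$$
is a continuous martingale with bracket $\alpha A_t$. It therefore equals $\sqrt\alpha\,W(A_t)$ for a Brownian motion $W$ independent of $\mathcal F_s$ and of $B^2$.

Let $Z=\sqrt\alpha\,W+\sqrt{1-\alpha}\,B^2$ and
$$V(\tau)=\mathbb P\big(Z_\tau-Z_{\tau'}\le h\text{ for all }\tau'\le\tau\,\big|\,W\big).$$
Then $v_t(h)$ is the average of $V(A_t)$ over $B^1$. By time reversal and scaling, $\mathbb EV(\tau)^p=m_p(\tau/h^2)$. Jensen's inequality and the substitution $\tau=A_t$ give
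$$[\![v(h)]\!]^p_{s,R}\le\frac1{2\nu R^2}\int_{2\nu R^2}^{4R^2/\nu}m_p(\tau/h^2)\,d\tau .$$
Lemma 2.3 completes the proof. ∎

## 4. Solvability

**Theorem 4.1.** *Let $\mathcal O$ admit (1.4), $p\ge2$, $0<\kappa_0\le p$ and $0\le\iota\le1$. Suppose there is $M$ with the following property. For every $J\ge2$ there is a compact interval $I_J\subset(0,\infty)$ such that, for $r\notin I_J$ and $r\le R\le Jr$,*
$$[\![S_{s,\cdot}1(x)]\!]^p_{s,R}\le M(r/R)^{\kappa_0}\qquad(s\ge0,\ \rho(x)\le r),\tag{4.1}$$
$$|\{\rho\le r\}\cap B_R(y)|\le M(r/R)^\iota R^d\qquad(y\in\mathbb R^d).\tag{4.2}$$
*Then* **Sol**$(p,\theta)$ *holds for $d-\kappa_0-\iota<\theta\le d-2$.*

Condition (4.1) plays the role that decay of harmonic measure plays in [22]. We first turn it into an estimate on boundary layers.

**Lemma 4.2.** *Let $0<\beta<\kappa_0+\iota$, and let $\phi\ge0$ be an $\mathcal F_s$-measurable function on $\mathcal O$. For all $r,R>0$,*
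$$\mathbb E\,R^{-2}\int_{s+2R^2}^{s+3R^2}\int_{\rho\le r}(S_{s,t}\phi)^p\,dx\,dt\le N\epsilon\;\mathbb E\int_{\mathcal O}\phi^p\Big(1+\frac\rho{r\vee R}\Big)^{-2p}dx$$
*with $\epsilon=1$. If $r\notin I_J$ and $R\le Jr$, one may take $\epsilon=(r/R)^\beta$. The constant $N$ is independent of $J$.*

*Proof.* Let $m=d+3$, $s'=s+R^2$ and
$$H(x)=R^{-d}\int\phi(y)^p\,(1+|x-y|/R)^{-mp}\,dy .$$
The kernel of $T_{s,s'}$ is a Gaussian density with covariance comparable to $R^2I$, shifted by $\xi_{s'}-\xi_s$. Jensen's inequality gives
$$T_{s,s'}\phi(z)\le NH(x)^{1/p}\,(1+|\xi_{s'}-\xi_s|/R)^m\,(1+|z-x|/R)^m .$$

Now use $S_{s,t}\phi\le S_{s',t}T_{s,s'}\phi$. Condition on $\mathcal F_{s'}$ and apply (3.2) to the event of survival on $[s',t]$. Then condition on $\mathcal F_s$. For $\rho(x)\le r$ this gives
$$\mathbb E\,R^{-2}\int_{s+2R^2}^{s+3R^2}(S_{s,t}\phi(x))^p\,dt\le N\epsilon_1\,\mathbb EH(x).$$
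Here $\epsilon_1=1$ in general, and $\epsilon_1=(r/R)^{\kappa_0(1-1/q)}$ when (4.1) holds.

For $\rho(x)\le r$ we have $1+\rho(y)/(r\vee R)\le2+|x-y|/R$. Since $mp\ge2p+d+1$,
$$R^{-d}\int_{\rho\le r}(1+|x-y|/R)^{-mp}\,dx\le N\epsilon_2\Big(1+\frac{\rho(y)}{r\vee R}\Big)^{-2p}.$$
Here $\epsilon_2=1$ in general, and $\epsilon_2=(r/R)^\iota$ when (4.2) holds. Take $q$ large. For $R<r$ the second assertion follows from the first. ∎

*Proof of Theorem 4.1.* By Proposition 3.1 and Lemma 2.2, it suffices to prove (2.1) when $b:=d-\theta$ lies in $(2,\kappa_0+\iota)$. By Lemma 3.2 we may assume $\mathcal Au=(f,0)$. Fix $\beta\in(b,\kappa_0+\iota)$, and note that $\beta<2p$. Let $K\ge2$, to be chosen below, and write $I_{K^2}=[r_0,r_1]$.

**Step 1.** Fix $r\notin[r_0,r_1]$ and put $L=Kr$. Since $b>2$, Proposition 3.1 gives $u_r\in\mathfrak H^2_{p,d-2}$ with $\mathcal Au_r=(f1_{\rho\le r},0)$ and
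$$\mathbb E\iint|u_r|^p\rho^{-2}\le N\,\mathbb E\iint_{\rho\le r}|f|^p\rho^{2p-2}.\tag{4.3}$$
Lemma 3.3, applied to $v=u-u_r$ with $\Lambda=L^{-2}$, gives
$$|v(t)|\le L^{-2}\int_0^te^{-(t-s)/L^2}S_{s,t}\phi(s)\,ds,\qquad\phi=L^2|f|1_{\rho>r}+|v| .$$

Split the integral into the parts $2R_j^2\le t-s<3R_j^2$, where $R_j^2=(3/2)^jL^2$ and $j\in\mathbb Z$. Apply Hölder's inequality in $s$, Fubini's theorem and Lemma 4.2. The $j$-th part then has norm in $L_p(\Omega\times(0,T)\times\{\rho\le r\})$ at most
$$N\Big(\frac{R_j}L\Big)^2\Big(1+\frac{R_j}L\Big)^2e^{-2R_j^2/L^2}\,\epsilon_j^{1/p}\Big(\mathbb E\iint\phi^p(1+\rho/L)^{-2p}\Big)^{1/p}.$$
Here $\epsilon_j=(r/R_j)^\beta$ if $R_j\le KL$, and $\epsilon_j=1$ otherwise. As $\beta<2p$, the coefficients sum to at most $NK^{-\beta/p}$, with $N$ independent of $K$.

Put $Q(r)=\mathbb E\iint_{\rho\le r}|u|^p$. Using (4.3) and $(1+\rho/L)^{-2p}\le L^2\rho^{-2}$, we obtain
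$$Q(r)\le NK^{-\beta}\,\mathbb E\iint|u|^p\Big(1+\frac\rho{Kr}\Big)^{-2p}+N_K\,E(r),\tag{4.4}$$
where
$$E(r)=r^{4p}\,\mathbb E\iint_{\rho>r}|f|^p\rho^{-2p}+r^2\,\mathbb E\iint_{\rho\le r}|f|^p\rho^{2p-2}.$$
Since $2<b<2p$, we have $\int_0^\infty E(r)r^{-b-1}dr\le N\|f\|^p_{\mathbb L_{p,\theta+2p}}$.

**Step 2.** Integrate (4.4) against $r^{-b-1}dr$ over $r>r_1$. This gives
$$\mathbb E\iint|u|^p(\rho\vee r_1)^{-b}\le NK^{b-\beta}\,\mathbb E\iint|u|^p(\rho\vee r_1)^{-b}+N_K\|f\|^p .$$
Next integrate over all $r>0$, using (4.4) outside $[r_0,r_1]$ and $Q(r)\le Q(r_1)$ inside. This gives
$$\|u\|^p_{\mathbb L_{p,\theta}}\le NK^{b-\beta}\|u\|^p_{\mathbb L_{p,\theta}}+N_K\|f\|^p+Nr_0^{-b}Q(r_1).$$

All terms are finite. Choose $K$ so that $NK^{b-\beta}\le\frac12$ in both inequalities. The first yields $Q(r_1)\le Nr_1^b\|f\|^p$, and the second then yields (2.1). The interval $I_{K^2}$ enters the constant only through $r_1/r_0$. ∎

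## 5. Application

### 5.1. Convex domains and the exterior Reifenberg condition

*Proof of Theorem 1.2(1).* These domains admit (1.4). They also carry functions $\psi\simeq\rho^\gamma$ as in Proposition 3.1 for every $\gamma\in(0,1)$; see [22, Example 5.6, Theorem 5.19]. In a convex domain one can take $\psi=\rho$, which is concave, and $C_0$ depends only on $d$. This settles $d-2\le\theta<d-1$.

For the remaining range we verify Theorem 4.1 with $\kappa_0=\kappa$ and $\iota=1$. Given $J$, let $\delta=1/(2J^2)$ and $I_J=[\delta R_{0,\delta},\delta R_{\infty,\delta}]$. For convex domains this interval may be a single point.

Let $r\notin I_J$, $r\le R\le Jr$ and $\rho(x)\le r$. Apply the definition at the boundary point nearest to $x$, with radius $2J^2r$. It gives a unit vector $e$ with
$$\mathcal O\cap B_{J^2r}(x)\subset\{y:(y-x)\cdot e<2r\}.\tag{5.1}$$
Since $J^2r\ge R^2/r$,
$$S_{s,t}1(x)\le v_t(2r)+\mathbb P'(\Theta_{s,R}\ge R/r)\le v_t(2r)+(r/R)\,\mathbb E'\Theta_{s,R}.$$
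Lemma 3.4 and $\kappa\le p$ give (4.1).

Let $C$ be the convex hull of $\{\rho\le r\}\cap B_R(y)$. By (5.1) and $2R\le J^2r$, every point of that set lies within $2r$ of $\partial C$. The inner $2r$-layer of a convex subset of $B_R(y)$ has volume at most $NrR^{d-1}$. This is (4.2). ∎

### 5.2. Domains with fat exterior

The first step below is a quantitative form of Krylov's square root law [14, 15].

*Proof of Theorem 1.4(1).* We verify (4.1) with $\kappa_0=c\log p$ for large $p$, and take $\iota=0$. Decreasing $c$ makes the assertion empty for the remaining $p$.

Let $\rho(x)\le r$, and let $z\in\partial\mathcal O$ be nearest to $x$. Fix $t\ge s+R^2$. We may assume $n:=\lfloor\log_2(R/r)\rfloor\ge1$. For $0\le j\le n$ put $r_j=2^jr$ and $t_j=t-r_j^2$, and put $t_{-1}=t$.

**Step 1.** Let $M$ be either $\xi$ under $\mathbb P(\cdot\,|\mathcal F_s)$ or $\zeta$ under $\mathbb P'$. Define
$$o_j=r_j^{-1}\operatorname*{osc}_{[t_j,t_{j-1}]}M,\qquad\Theta_j(M)=r_j^{-1}\operatorname*{osc}_{[t_j,t]}M\le\sum_{i\le j}2^{i-j}o_i .$$
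Then $\sum\Theta_j^2\le4\sum o_j^2$. For small $c_1=c_1(d,\nu)$, the expectation of $e^{4c_1o_j^2}$ given the past up to $t_j$ is at most $2$. Hence, for $A\ge1$, the probability that $\Theta_j(M)>A$ for more than $n/4$ indices is at most
$$\pi_n=1\wedge2^{n+1}e^{-c_1A^2n/4}.$$

**Step 2.** Fix $\omega$ and $j<n$ with $\Theta_{j+1}(\xi)\le A$. Condition on the increments of $\zeta$ over $[t_j,t]$, and suppose $\Theta_j(\zeta)\le A$. We claim that $X^{t,x}$ meets $\mathcal O^c$ during $[t_{j+1},t_j]$ with probability at least $e^{-N_1A^2}$.

Rescale so that $r_j=1$. By (1.6) and Frostman's lemma, there is a probability measure $\mu$ on $\mathcal O^c\cap\overline B_1(z)$ with $\mu(B_h(y))\le Nh^\varsigma$ for all $y$ and $h$. Let $\mu_\varepsilon$ be its mollification, and put
$$I=\int_1^3\mu_\varepsilon(X^{t,x}_{t_j-\tau})\,d\tau .$$
For $\tau\in[1,3]$, the point $X^{t,x}_{t_j-\tau}$ is Gaussian, with covariance comparable to the identity and mean within $NA$ of $z$. Thus $\mathbb E'I\ge e^{-NA^2}$.

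The convolution of $\mu$ with a Gaussian density of variance comparable to $\tau$ is at most $N\tau^{(\varsigma-d)/2}$, whatever its mean. This bound is integrable at $\tau=0$. The Markov property therefore gives $\mathbb E'I^2\le N\mathbb E'I$. Hence $\mathbb P'(I>0)\ge\mathbb E'I/N$. Letting $\varepsilon\to0$ and using continuity of paths proves the claim.

**Step 3.** Outside the exceptional events of Step 1, at least $n/2$ indices satisfy the hypotheses of Step 2. Successive conditioning shows that, outside a set of $\omega$ of conditional probability at most $\pi_n$,
$$S_{s,t}1(x)\le\pi_n+(1-e^{-N_1A^2})^{n/2}.$$
Choose $N_1A^2=\frac12\log p$. For large $p$ we obtain
$$\mathbb E\big[(S_{s,t}1(x))^p\,\big|\,\mathcal F_s\big]\le N_p\big(\pi_n+e^{-\sqrt p\,n/2}\big)\le N_p\,(r/R)^{c\log p}.\qquad∎$$

*Proof of Theorem 1.4(2).* Take $p\ge d+5$ with $c\log p>d+5$. Then $(f,g)\in\mathbb F^0_{p,-5}$. Part (1) gives a solution in $\mathfrak H^2_{p,-5}\subset\mathfrak H^2_{p,d-2}$, which equals $u$ by Proposition 3.1.

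For $p>4$, every element of $\mathfrak H^2_{p,\theta}$ lies almost surely in $C^{1/(2p)}([0,T];H^1_{p,\theta+4})$. This is a case of the embedding theorem in [10, Section 2]. By Morrey's inequality on the balls $B_{\rho(x)/2}(x)$, the space $H^1_{p,-1}$ embeds into the functions in $C^{1/p}(\overline{\mathcal O})$ that vanish on $\partial\mathcal O$. ∎

### 5.3. Boundary Hölder regularity

Sobolev embedding would lose a term depending on $d$. We avoid this loss by comparing $\mathcal O$ with finitely many wide cones.

*Proof of Theorem 1.3(1).* Choose $p\ge2$ and $\kappa'<\kappa(p)$ with $\lambda<(\kappa'-2)/p$. For $\eta\in(0,\frac12)$, $R_0>0$ and a unit vector $e$, put
$$D=\{y\cdot e<\eta^2|y|\}\cup\{|y|>R_0\},\qquad U(t)=\int_0^tS^D_{s,t}1\,ds,\qquad|\phi|_R=\sup_y\frac{\phi(y)}{1+|y|/R}.$$
Then $U(t)\le t$, and
$$U(t)\le S^D_{s,t}U(s)+(t-s).\tag{5.2}$$

**Step 1.** Let $R\le\eta R_0$ and $R^2\le t-s\le2R^2$, and write $\Theta=\Theta_{s,R}$. Note that $D\cap B_{R/\eta}\subset\{y\cdot e\le\eta R\}$. So if $|x|\le R\wedge2^j\eta R$, survival of $X^{t,x}$ in $D$ implies
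$$\Gamma_j=\{e\cdot X^{t,0}\le2^{j+1}\eta R\text{ on }[s,t]\}\cup\{\Theta\ge1/(2\eta)\}.$$
Treating $|x|>R$ separately, we get $|S^D_{s,t}\phi|_{\eta R}\le G_{s,t}|\phi|_R$ for $\phi\ge0$, where
$$G_{s,t}=\eta\,\mathbb E'(2+\Theta)+\sum_{j\ge0}2^{1-j}\,\mathbb E'[(2+\Theta);\Gamma_j].$$
By Lemma 3.4, $[\![\mathbb P'(\Gamma_j)]\!]_{s,R}\le N(2^j\eta)^{\kappa/p}$. Hence (3.2) and $\kappa\le p$ give $[\![G_{s,\cdot}]\!]^p_{s,R}\le N\eta^{\kappa(1-1/q)}$, with $N$ independent of $\eta$. Fix $q$ large and then $\eta$ small, so that this is at most $2^{-p}\eta^{\kappa'}$.

**Step 2.** Let $\Phi(R)=\mathbb E\int_0^T|U(t)|_R^p\,dt$, which is at most $T^{p+1}$. Take norms and $p$-th powers in (5.2), average over $s\in[t-2R^2,t-R^2]$, and use Step 1. For $t\le2R^2$ use $U\le2R^2$. We obtain
$$\Phi(\eta R)\le\eta^{\kappa'}\Phi(R)+NR^{2p}.$$
Since $\kappa'<2p$, iteration gives $\Phi(r)\le Nr^{\kappa'}$.

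By (5.2) again,
$$\sup_{s\le t\le s+2r^2}|U(t)|_r\le N\Big(1+r^{-1}\operatorname*{osc}_{[s,s+2r^2]}\xi\Big)|U(s)|_r+2r^2 .$$
Divide $[0,T]$ into intervals of length $r^2$. For $t$ in one of them, average over $s$ in the preceding one. Summing over the intervals gives, for bounded $r$,
$$\mathbb E\sup_{t\le T}|U(t)|_r^p\le Nr^{-2}\Phi(r)+Nr^{2p}\le Nr^{\kappa'-2}.\tag{5.3}$$

**Step 3.** Since $\mathcal O$ is convex or $C^1$, there are $R_0>0$ and a finite set of unit vectors $e$ such that every translate $\mathcal O-z$, $z\in\partial\mathcal O$, lies in one of the corresponding sets $D$. Let $z$ be nearest to $x$. Lemma 3.3(1) with $\Lambda=0$ gives
$$|u(t,x)|\le\|f\|_\infty\,U(t,x-z).$$
Summing (5.3) over dyadic $r$, we find that almost surely $|u|\le C(\omega)\rho^{\lambda+\varepsilon}$ for some $\varepsilon>0$.

The path $\xi$ is Hölder continuous of every order below $\frac12$. So the equation in Lemma 3.3(2) holds in a backward cylinder of radius $c(\omega)\rho(x)^{1+\varepsilon}$ at $(t,x+\xi_t)$, on which $|\tilde u|\le C(\omega)\rho(x)^{\lambda+\varepsilon}$. The interior gradient estimate gives $|Du|\le C(\omega)\rho^{\lambda-1}$. The bounds on $u$ and $Du$ imply the assertion. ∎

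### 5.4. Optimality

In this subsection $\mathcal O$ is bounded and admits (1.4), and $u$ solves the model equation with $f=1$ and $g=0$. By Proposition 3.1, $u\in\mathfrak H^2_{p,d-2}$ for all $p$. By Lemma 3.3, $\tilde u$ is a nonnegative smooth solution of $\tilde u_t=\frac{1-\alpha}2\Delta\tilde u+1$ in the moving domain. Dynkin's formula, stopped on leaving compact subsets, gives almost surely
$$u(t,x)\ge(t-s)\,S_{s,t}1(x)\qquad(0\le s<t<T,\ x\in\mathcal O).\tag{5.4}$$

Let $\mathcal C_\delta=\{y\cdot e>\delta|y|\}$. Choose $z_0\in\partial\mathcal O$ and $e$ so that for each $\delta\in(0,1)$ there is $R_\delta>0$ with
$$z+(\mathcal C_\delta\cap B_{R_\delta})\subset\mathcal O\tag{5.5}$$
for $z=z_0$. Any point touched by an interior ball will do. If $\mathcal O$ is convex or $C^1$, its boundary near such a point is a graph whose Lipschitz constant tends to zero with the neighborhood. In that case (5.5) holds for all $z\in\partial\mathcal O\cap B_{R_\delta}(z_0)$, after decreasing $R_\delta$.

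The process $Z_\tau=X^{t,0}_{t-\tau}$ has the form $\sqrt\alpha\,W+\sqrt{1-\alpha}\,B$ with $W_\tau=w_t-w_{t-\tau}$. Let $Y^\delta_t(r,R)$ be the $\mathbb P'$-probability that
$$re+Z\in\mathcal C_\delta\ \text{ and }\ |Z|<(R-r)/\delta\ \text{ on }[0,R^2-r^2],\qquad re+Z_{R^2-r^2}\in Re+\mathcal C_\delta .$$
It is positive, and it depends only on the increments of $w$ over $[t-R^2+r^2,t]$. Its law depends only on $\delta$ and $R/r$, so we often omit $t$.

Since $\mathcal C_\delta$ is a convex cone, these events can be concatenated. Thus $Y^\delta(1,K^k)$ dominates a product of $k$ independent copies of $Y^\delta(1,K)$. Also $Y^\delta(1,K)\uparrow Y(1,K)$ as $\delta\downarrow0$. Put
$$\Psi(p)=-\log_K\mathbb E\,Y^\delta(1,K)^p.$$
By Lemma 2.3, for any $h>0$ and any finite set of exponents $p$, we can choose $K$ and $\delta$ so that
$$\Psi(p)\le\kappa(p)+h\tag{5.6}$$
for each of them.

*Proof of Theorems 1.2(2) and 1.4(3).* Choose $K,\delta$ as in (5.6). Fix a small $R$, and let $r=RK^{-k}$. By (5.4)–(5.6),
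$$\mathbb E\,u(t,x)^p\ge N^{-1}r^{\kappa+h}$$
whenever $T/2\le t<T$, $z$ satisfies (5.5), and $x\in(z+re+\overline{\mathcal C_\delta})\cap B_{3r}(z)$. These points satisfy $\rho(x)\le3r$. They fill a set of volume at least $r^d/N$ in general, and at least $r/N$ if $\mathcal O$ is convex or $C^1$.

Let $k\to\infty$, with $h$ small. We see that $u\notin\mathbb L_{p,\theta}$ for $\theta<-\kappa$ in general, and for $\theta<d-1-\kappa$ in the convex and $C^1$ cases. For these $\theta$ we have $\mathfrak H^2_{p,\theta}\subset\mathfrak H^2_{p,d-2}$, so $u$ is the only possible solution. Hence existence fails whenever $(1,0)\in\mathbb F^0_{p,\theta}$.

To cover every such $\theta$, replace $f=1$ by the indicator of $\{\rho>R/8\}$, which is admissible for all $\theta$. We may assume $\delta\le\frac12$. At time $t-R^2+r^2$, a path counted by $Y^\delta_t(r,R)$ is at distance at least $R/4$ from $\mathcal O^c$. Require in addition that it moves less than $R/8$ during the preceding time $R^2$. Dynkin's formula bounds the new solution below by $R^2Y^\delta_t(r,R)$ times the $\mathbb P'$-probability of this requirement. That probability is positive and independent of $Y^\delta_t(r,R)$, and its law does not depend on $r$ or $t$. The lower bound on the $p$-th moment is therefore unchanged, and existence fails.

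Now let $\mathcal O$ be convex or $C^1$ and $\theta>d-1$. The function $(t,x)\mapsto t$ belongs to $\mathfrak H^2_{p,\theta}\setminus\mathfrak H^2_{p,d-2}$ and solves the same equation as $u$. So uniqueness fails. The two endpoints of (1.5) are excluded by Lemma 2.2(1). ∎

*Proof of Theorem 1.3(2).* Fix $\lambda_1\in(\lambda_*,\lambda)$, and let $h=\frac14\min(\lambda_1-\lambda_*,1)$.

**Step 1.** We have $\kappa(p)\le2+p\lambda_*$ for all $p\ge1$. Arrange (5.6) on a grid of mesh at most $h$ in $[1,1/h]$, including both endpoints. The function $\Psi$ is nondecreasing and $\Psi(p)/p$ is nonincreasing. Hence

- $\Psi(p)\le1+h$ for $p\le1$;
- $\Psi(p)\le2+p\lambda_*+2h$ for $1\le p\le1/h$;
- $\Psi(p)\le p(\lambda_*+3h)$ for $p\ge1/h$.

It follows that $\sup_{p\ge0}(\Psi(p)-p\lambda_1)\le2-2h$.

For independent copies $L_i$ of a real random variable $L$, Cramér's theorem [4, Section 2.2] states that
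$$\lim_{k\to\infty}\frac1k\log\mathbb P\Big(\sum_{i\le k}L_i\le k\lambda_1\Big)=\inf_{p\ge0}\log\mathbb Ee^{-p(L-\lambda_1)}.$$
Apply this to $L=-\log_KY^\delta(1,K)$. For all large powers $H$ of $K$ we get
$$\mathbb P\big(Y^\delta(1,H)\ge H^{-\lambda_1}\big)\ge H^{-2+h}.\tag{5.7}$$
Put $n=\lfloor H/2\rfloor$. Fix $H$ so large that $n\ge3$, $n^2H^{-2+h}\ge6$ and $n^\lambda>H^{\lambda_1}$.

**Step 2.** Call $[s,s+4R^2]$ an interval of size $R$. Divide it into $n^2$ intervals of size $R/n$. Its *children* are those whose left endpoint $t$ satisfies $R^2\le t-s\le3R^2$. There are at least $n^2/3$ of them.

For a child define $R'$ by $(R')^2(1-H^{-2})=t-s$. Then $R\le R'\le2R$ and $R'/H\le R/n$. Call the child *good* if
$$Y^\delta_t(R'/H,R')\ge H^{-\lambda_1}.$$
This event depends only on the increments of $w$ over $[s,t]$.

Let $q_k$ be the probability that an interval has a chain of $k$ successive good descendants. By scaling, it does not depend on the interval. The event that a given child has such a chain depends only on increments inside that child. So it is independent of the goodness of that child, and of the corresponding event for any other child. In particular $q_k>0$. By (5.7) and Bonferroni's inequality,
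$$q_k\ge q_{k+1}\ge2q_k-n^4q_k^2 .$$
Thus $q_k\ge n^{-4}$ for all $k$.

Choose infinitely many disjoint intervals in $(0,T)$ of size less than $\delta R_\delta/5$. By independence, almost surely one of them, say $[s,s+4R^2]$, has good chains of every length.

**Step 3.** Let $t$ be the left endpoint of the last interval in a chain of length $k$, and let $x=z_0+Rn^{-k}e$. Concatenate the $k$ events along the chain. With $\mathbb P'$-probability at least $H^{-k\lambda_1}$, the path $X^{t,x}$ stays in $z_0+(\mathcal C_\delta\cap B_{5R/\delta})$ during $[s,t]$. By (5.4) and (5.5),
$$u(t,x)\rho(x)^{-\lambda}\ge R^{2-\lambda}\big(n^\lambda H^{-\lambda_1}\big)^k .$$
The right side tends to infinity with $k$. ∎

## Appendix A. Proof of Proposition 1.1

(1) The conditional probability in $m_p$ lies in $[0,1]$, which gives the first monotonicity. Jensen's inequality gives the second. Since $Z$ is a Brownian motion, $m_1(t)\simeq t^{-1/2}$ for large $t$. If $\alpha=0$, then $m_p=m_1^p$.

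(2) Take $p$ independent copies of $B$. Then $m_p(t)$ is the probability that a Brownian motion in $\mathbb R^{1+p}$, started at an interior point, stays until time $t$ in
$$\mathcal K=\{(z,y):y_i>-bz\text{ for all }i\le p\},\qquad b=\sqrt{\alpha/(1-\alpha)}.$$
The unit normals of the faces have mutual inner products $\alpha$. So $\mathcal K$ is the product of a line and the cone over the stated simplex. In a Lipschitz cone, the survival probability is asymptotic to a constant times $t^{-\kappa/2}$, where $\kappa$ is the degree of the positive homogeneous harmonic function vanishing on the boundary [1]. Separation of variables gives the formula.

(3) For integer $p$, that harmonic function is a positive eigenfunction of $-\Delta+x\cdot\nabla$ with eigenvalue $\kappa$. Hence $\kappa$ is the lowest Dirichlet eigenvalue of this operator on $\mathcal K$, with respect to Gaussian measure.

Let $\ell(c)$ be the corresponding eigenvalue on the half-line $(c,\infty)$. Let $\ell_M(c)$ be the lowest eigenvalue of $-\partial_z^2+z\partial_z+M1_{z\le c}$ on $\mathbb R$. The cone $\mathcal K$ contains $(c,\infty)\times(-bc,\infty)^p$, and its slices with $z\le c$ are contained in $(-bc,\infty)^p$. The variational principle gives
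$$\ell_M(c)\le\kappa(p,\alpha)\le\ell(c)+M,\qquad M=p\,\ell(-bc).\tag{A.1}$$

We use four one-dimensional facts.

- $\ell$ is strictly increasing, and $\ell(1)=2$ with eigenfunction $z^2-1$.
- $\ell_M(c)\uparrow\ell(c)$ as $M\to\infty$, by compactness of the Gaussian Sobolev embedding.
- Conjugation by $e^{z^2/4}$ turns the operator into $-\partial_z^2+z^2/4-1/2$. Thus $\ell(c)\sim c^2/4$ as $c\to\infty$, and $\ell_M(c)\ge\min(M,c^2/4)-1/2$ for $c\ge0$.
- $\log\ell(-z)\sim-z^2/2$ as $z\to\infty$. Indeed, by Muckenhoupt's criterion for weighted Hardy inequalities, $1/\ell(-z)$ is comparable to $\sup_{x>-z}\int_x^\infty e^{-y^2/2}dy\int_{-z}^xe^{y^2/2}dy$.

Take $bc=\sqrt{(2\pm\varepsilon)\log p}$ in (A.1). Then $M=p^{\mp\varepsilon/2+o(1)}$. The upper and lower bounds respectively give $\kappa\sim\log p/(2b^2)$. Monotonicity extends this to real $p$.

(4) By (1) and (3), $0<\lambda_*\le1$. Now let $\alpha\to1$, so that $b\to\infty$. For fixed $c_1>0$ put $p_1=\lceil e^{b^2c_1^2/2}\rceil$.

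If $c_1>1$, use (A.1) with $c\in(1,c_1)$. Then $M\to\infty$, so $\liminf\kappa(p_1,\alpha)\ge\ell(c)>2$. Thus $\lambda_*\ge1/(Np_1)$.

If $c_1<1$, use $c\in(c_1,1)$. Then $M\to0$, so eventually $\kappa(p_1,\alpha)<2$. By (1), $\lambda_*\le2/p_1$.

Since $(1-\alpha)b^2\to1$, letting $c_1\to1$ completes the proof. ∎
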